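# Derivation of Hurst's law, and of its exact exponent, in scale-free hadron production processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Meng found that the rescaled range of $\ln dN/dy$ in cosmic-ray events grows with the lag like $Y^H$, with $H\approx0.9$. They concluded that hadron formation has no intrinsic scale, and asked whether the conventional theory can explain their findings. We show that the absence of an intrinsic scale itself produces Hurst's law and fixes the exponent. For every non-flat scale-free density, the mean range is at least $\frac12(1-D_1)Y\ln2$ at every dyadic lag, where $D_1<1$ is the information dimension. For hadron counts, with Poisson noise and any profile bounded above and below, we obtain the exponent event by event. The only possible value is $H=1$ when a finite fraction of the bins is occupied, and $H=(1+D)/2$ when the occupied bins have dimension $0<D<1$. No independence, Gaussian statistics or decay of correlations is assumed for the density. In the simplest conventional cascade, the mean rescaled range has a slope between 0.876 and 0.912 from lag 4 to lag 128, whatever the strength of the fluctuations.

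---

It has been known for four decades that the rapidity distribution of the hadrons produced in a single high-energy collision can be very irregular [1]. In the conventional description, due to Bialas and Peschanski [2], the irregularities arise in two steps. A self-similar cascade builds a random density, and the hadrons are then drawn from this density with counting noise.

Liu and Meng [3] examined such events in a different way. They applied Hurst's rescaled range analysis [4] to the record $\ln dN/dy$ of two JACEE events and found $R/S\sim Y^H$ with $H\approx0.9$, for lags $Y$ up to 80 and 100 bins. They inferred that the process is stationary, that it has no intrinsic scale, and that it has the fractal dimension $2-H\approx1.1$. They left open whether the conventional picture can account for these regularities.

Two difficulties stand in the way of an answer. (a) A slope fitted over two decades can hardly distinguish $Y^{0.9}$ from $Y$ times a slowly varying factor. (b) The limit theorems for $R/S$ start from a specified kind of dependence, or from an assumed limit for the partial sums. Neither is known for hadron production.

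This suggests the following questions. Does Hurst's law follow from the absence of an intrinsic scale alone? If so, which exponents can occur, and what do they measure?

Later data analyses have used the Hurst method [5] and its detrended relatives [6], but they too obtain their exponents from fits. On the theoretical side, $R/S$ is understood for independent records [7], for various dependent or heavy-tailed records [8,9], and for weakly dependent records with a trend, which can imitate $H>1/2$ [10]. The work closest to ours concerns cascades with independent steps. There the cumulants of the logarithm of the density are known, and its covariance is logarithmic in the distance [11]. This points to $H=1$ in those models, but the calculation rests on the independence of the steps and does not treat counted hadrons. Our approach needs no cascade mechanism. It uses Furstenberg's idea of regarding repeated magnification as a stationary process [12].

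We recall the method. For a record $\xi_1,\dots,\xi_Y$ with mean $\bar\xi$, put

$$X(l)=\sum_{k\le l}(\xi_k-\bar\xi),\qquad R=\max_{0\le l\le Y}X(l)-\min_{0\le l\le Y}X(l),\qquad S^2=\frac1Y\sum_k(\xi_k-\bar\xi)^2, \tag{1}$$

with $R/S=0$ if $S=0$. Hurst's relation $R/S=(Y/2)^{H_Y}$ defines the exponent $H_Y$ at lag $Y$, and Hurst's law holds with exponent $H$ if $H_Y\to H$. The range is the largest absolute sum of deviations over a block of consecutive bins. Hence, for every such block $A$,

$$\Big|\sum_{k\in A}(\xi_k-\bar\xi)\Big|\le R\le\frac12\sum_k|\xi_k-\bar\xi|\le\frac Y2\,S. \tag{2}$$

What does it mean that there is no intrinsic scale? Map the rapidity window onto $[0,1)$. Halving it $m$ times gives the dyadic intervals of *generation* $m$. The *shape* of an event is a probability measure $\mu$ on the window, which we assume gives positive weight to each dyadic interval. It is *flat* if it is the uniform measure. Let $\mu^I$ be the part of $\mu$ in the interval $I$, normalized and stretched onto $[0,1)$. We call an ensemble of shapes *scale-free* if

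$$\Big\langle\sum_{I\ \text{of generation}\ 1}\mu(I)\,F(\mu^I)\Big\rangle=\langle F(\mu)\rangle \tag{3}$$

for every measurable $F\ge0$.

To see the meaning of Eq. (3), draw a point $x$ from $\mu$, and let $I_m$ be the interval of generation $m$ that contains $x$. The shapes $\mu^{(m)}=\mu^{I_m}$ form a Markov chain, and Eq. (3) says that this chain is stationary. The neighbourhood of a typical hadron thus looks statistically the same at every magnification. Such chains are Furstenberg's CP-processes [12].

The conventional models are scale-free. In them the unnormalized density is a random measure $M$ whose total mass $|M|$ has finite mean. For each half $I$ of the window,

$$2M|_I,\ \text{stretched onto }[0,1),\ \text{has the law of }WM, \tag{4}$$

where $W>0$ is independent of $M$. Taking total masses gives $\mathrm EW=1$. Eq. (3) then follows for $\mu=M/|M|$, if $\langle\cdot\rangle$ weights each event by $|M|$, as an inclusive measurement does. Eq. (4) holds for the $\alpha$-model [2], the $p$-model [13], Lévy-stable cascades [14], and the translation-invariant cascades with exact scaling of Ref. [15], whenever their limits are nondegenerate.

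From now on the window has $Y=2^J$ bins, with weights $\mu_1,\dots,\mu_Y$.

**First, we consider the ideal record** $\xi_k=\ln(Y\mu_k)$, which is $\ln dN/dy$ without counting noise, up to a constant. Define

$$G_J(\mu)=-\bar\xi .$$

This is the logarithm of the ratio of the arithmetic to the geometric mean of the bin densities. By concavity of the logarithm, $0=G_0\le G_1\le G_2\le\cdots$.

Inside an interval $I$ of generation $m\le J$, the record is $\ln[2^m\mu(I)]$ plus the ideal record of $\mu^I$ with $2^{J-m}$ bins. Its mean $\bar\xi_I$ over $I$ therefore satisfies

$$\bar\xi_I-\bar\xi=\ln[2^m\mu(I)]+G_J(\mu)-G_{J-m}(\mu^I)\ \ge\ \ln[2^m\mu(I)]+G_J(\mu)-G_J(\mu^I). \tag{5}$$

If $p$ is the weight of the left half of the window, put

$$h(\mu)=p\ln(2p)+(1-p)\ln(2-2p).$$

Then $0\le h\le\ln2$, and $h=0$ only for $p=1/2$. By Eq. (3), the mean Shannon entropy of the $2^J$ weights is $J(\ln2-\langle h\rangle)$. Thus $\langle h\rangle=(1-D_1)\ln2$, where $D_1$ is the information dimension, and $\langle h\rangle>0$ unless almost every shape is flat.

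Let $L_I$ be the logarithm of the ratio of the weights of the two halves of $I$. This is the relative variation between adjacent rapidity intervals studied in Ref. [16]. Let $Q_j$ be the root mean square of $L_I$ over generation $j$. Then

$$\tfrac12Q_{J-1}\le S\le\sum_{j<J}Q_j. \tag{6}$$

Indeed, the two bins of an interval $I$ of generation $J-1$ contribute at least $L_I^2/2$ to $YS^2$, which gives the lower bound. Moreover, $\xi_k$ is a sum of $J$ terms $\ln(2q)$, one for each dyadic interval $I$ that strictly contains the bin, where $q$ is the share of the half containing the bin. Since $|\ln(2q)|\le|\ln[q/(1-q)]|=|L_I|$, the triangle inequality gives the upper bound.

**Theorem 1.** *In every scale-free ensemble, and for every $J\ge1$, the ideal record satisfies*

$$\langle R\rangle\ge\frac Y2\,(1-D_1)\ln2. \tag{7}$$

*If moreover $\langle Q_j^2\rangle\le v$ for all $j$, then*

$$\frac{\langle h\rangle^2}{2v}\,\frac{Y}{(\log_2Y)^2}\le\Big\langle\frac RS\Big\rangle\le\frac Y2 . \tag{8}$$

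*Proof.* Apply Eqs. (2) and (5) to $I=I_1$. This gives

$$2R/Y\ge w+\Delta,\qquad w=\ln[2\mu(I_1)],\qquad \Delta=G_J(\mu)-G_J(\mu^{(1)}).$$

Here $w$ is integrable, with $\langle w\rangle=\langle h\rangle$. We may assume $\langle R\rangle<\infty$, so that the positive part $\Delta^+$ is integrable.

By stationarity, $\Delta_c=\min\{G_J(\mu),c\}-\min\{G_J(\mu^{(1)}),c\}$ has mean zero. Also $\Delta_c\le\Delta^+$, and $\Delta_c\to\Delta$ as $c\to\infty$. Fatou's lemma gives $\langle\Delta\rangle\ge0$, which proves Eq. (7).

Eq. (6) gives $\langle S^2\rangle\le vJ^2$. By the Schwarz inequality and Eq. (2),

$$\langle R\rangle^2\le\langle R/S\rangle\langle RS\rangle\le\langle R/S\rangle\,\frac Y2\,vJ^2 .$$

Together with Eq. (7), this is the lower bound in Eq. (8). The upper bound is Eq. (2). ∎

With bounded variances and $D_1<1$, the mean rescaled range therefore obeys Hurst's law with $H=1$. The same bounds hold if, as in Ref. [3], the resolution is fixed and the lag is varied. By Eq. (3), the averages above are equal to the multiplicity-weighted averages over all dyadic subwindows with $Y$ bins.

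**Second, we turn to single events and counted hadrons.** Fix $a>0$ and let the multiplicity be of order $Y^a$. Put $z_k=Y^a\mu_k$. Given the shape and a profile $f_k$, let the counts $N_k$ be independent Poisson variables with means

$$\lambda_k=f_kz_k,\qquad e^{-b}\le f_k\le e^{b}. \tag{9}$$

The profile need not be smooth or scale-free. It may depend on the event and on $J$, and the finite bound $b$ may depend on the event.

The *counted record* is $\zeta_k=1+\ln N_k$ for an occupied bin and $\zeta_k=0$ for an empty one. If no bin is empty, it has the same $R$ and $S$ as the record of Ref. [3]. Let $K$ be the number of occupied bins.

**Theorem 2.** *In almost every non-flat event of a scale-free ensemble, the counted record has the following properties as $J\to\infty$.*

*(i) If $\liminf K/Y>0$, then $\limsup H_Y=1$. If in addition $\bar\zeta/\ln Y$ converges, then $H_Y\to1$.*

*(ii) If $K=Y^{D+o(1)}$ with $0<D<1$, then*

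$$H_Y\to\frac{1+D}{2}. \tag{10}$$

The idea is to find a fairly large interval that resembles the whole event but holds much more than its share of the hadrons. The following lemma supplies it.

**Lemma.** *Fix a countable family of measurable sets of shapes. For almost every non-flat $\mu$ there is a rational $\delta\in(0,1)$ with the following property. Let $B$ be a set of the family that contains $\mu$, and let $0<\epsilon<1/2$. Then for all large $J$ there is an interval $I$ of generation $m$ with*

$$\epsilon J\le m\le2\epsilon J,\qquad \mu(I)\ge2^{-\delta m},\qquad \mu^I\in B. \tag{11}$$

*Proof.* By Birkhoff's theorem, the running averages of a bounded stationary sequence $Z_i\ge0$ converge almost surely to a limit $Z^*$. On the invariant event $\{Z^*=0\}$, each $Z_i$ has the same integral as $Z^*$, namely zero. So almost surely $Z^*>0$ as soon as one term is positive. We apply this to $h(\mu^{(i)})$, with limit $h^*$, and to the indicators of $\mu^{(i)}\in B$.

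Write $\ln[2^m\mu(I_m)]=\sum_{i<m}w_i$, where $w_i=\ln[2\mu(I_{i+1})/\mu(I_i)]$. Given $\mu$ and $I_i$, the variable $w_i$ has mean $h(\mu^{(i)})$. Its second moment is bounded by an absolute constant, because $q\ln^2(2q)$ is bounded on $(0,1)$. The strong law for martingales gives $m^{-1}\ln[2^m\mu(I_m)]\to h^*$.

For almost every $\mu$, all these statements hold at $\mu$-almost every $x$. If $\mu$ is not flat, some dyadic interval has unequal halves. It has positive weight, so we can fix such a point $x$ inside it. Then $h^*>0$, and hence $\mu(I_m)\ge2^{-\delta m}$ for some rational $\delta\in(0,1)$ and all large $m$.

If $\mu\in B$, the indices $m$ with $\mu^{(m)}\in B$ have a positive limiting frequency. One of them therefore lies in $[\epsilon J,2\epsilon J]$ for all large $J$. ∎

Each set $B$ used below is specified by finitely many rational numbers, so these sets form a countable family.

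*Proof of Theorem 2.* We begin with the counting noise, and condition on the shape and the profiles. For a dyadic block $A$ of bins, let $K(A)$ be the number of its occupied bins, and put

$$\Lambda(A)=\sum_{k\in A}\frac{z_k}{1+z_k}.$$

We write $\Lambda$ when $A$ is the whole window. We claim that almost surely, for all large $J$ and all such blocks,

$$\tfrac12e^{-b}\Lambda(A)-J^2\le K(A)\le3e^b\Lambda(A)+J^2, \tag{12}$$

$$\frac1{|A|}\sum_{k\in A}|\zeta_k-\ln(1+z_k)|\le b+3\quad\text{if }A\text{ has }|A|\ge J^2\text{ bins}, \tag{13}$$

$$0\le\zeta_k\le1+(a+1)\ln Y. \tag{14}$$

For Eq. (12), use $\lambda/(1+\lambda)\le1-e^{-\lambda}\le2\lambda/(1+\lambda)$. It shows that the mean $\bar K$ of $K(A)$ lies between $e^{-b}\Lambda(A)$ and $2e^b\Lambda(A)$. By Bernstein's inequality, a deviation from $\bar K$ larger than $\bar K/2+J^2$ has probability at most $2e^{-J^2/5}$.

For Eq. (13), put $U_k=(1+N_k)/(1+\lambda_k)$. Then $\mathrm EU_k=1$ and $\mathrm EU_k^{-1}=(1+\lambda_k)(1-e^{-\lambda_k})/\lambda_k\le2$, so $\mathrm Ee^{|\ln U_k|}\le3$. Hence $\sum_A|\ln U_k|>2|A|$ has probability at most $(3/e^2)^{|A|}$. It remains to note that $\zeta_k$ differs from $\ln(1+N_k)$ by at most 1, and that $\ln(1+\lambda_k)$ differs from $\ln(1+z_k)$ by at most $b$.

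For Eq. (14), the total count exceeds $Y^{a+1}$ with probability at most $e^b/Y$. There are fewer than $2Y$ dyadic blocks, so the Borel–Cantelli lemma proves the claim.

*Case (i).* For a shape $\nu$ with weights $\nu_k$ in $2^J$ bins, define

$$t_J(\nu,u)=2^{-J}\sum_k\ln(1+u2^J\nu_k).$$

This increases with $u$. By concavity it does not increase with $J$ at fixed $u$. By Eq. (13), $\bar\zeta$ differs from $t_J(\mu,Y^{a-1})$ by at most $b+3$. Put $\theta=\liminf\bar\zeta/J$, which is finite by Eq. (14).

Fix a rational $\epsilon\in(0,1/2)$ and put $\eta=(1-\delta)\epsilon$. The weighted inequality of the arithmetic and geometric means gives

$$\ln(1+Y^\eta z)-\ln(1+z)\ge\frac{z}{1+z}\,\eta\ln Y .$$

Averaging over the bins, we get

$$t_J(\mu,Y^{a-1+\eta})\ge t_J(\mu,Y^{a-1})+\frac\Lambda Y\,\eta\ln Y .$$

By Eq. (12), $\liminf\Lambda/Y>0$. So there are a rational $\theta'>\theta$ and an integer $J_0$ such that $\mu$ belongs to

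$$B=\{\nu:\ t_j(\nu,2^{(a-1+\eta)j})\ge\theta'j\ \text{ for all }j\ge J_0\}.$$

Take $I$ from the Lemma. Since $2^m\mu(I)\ge Y^\eta$, the mean of $\ln(1+z_k)$ over $I$ is

$$t_{J-m}\big(\mu^I,\,Y^{a-1}2^m\mu(I)\big)\ge t_J(\mu^I,Y^{a-1+\eta})\ge\theta'J .$$

The interval $I$ has at least $Y^{1-2\epsilon}$ bins. Along any sequence of $J$ on which $\bar\zeta/J\to\theta$, Eqs. (2) and (13) therefore give

$$R\ge Y^{1-2\epsilon}\,[(\theta'-\theta)J-o(J)].$$

By Eq. (14), $S=O(J)$. Since $\epsilon$ is arbitrary and $H_Y\le1$, we have $H_Y\to1$ along the sequence. This proves both assertions of (i).

*Case (ii).* By Eq. (12), $\Lambda=Y^{D+o(1)}$. Since $\Lambda\le Y^a$, we have $D\le a$. Put $\beta=\max(D,\delta)<1$. Fix $0<\epsilon<D/3$, and a rational $d$ with $D-(1-\beta)\epsilon<d<D$.

Define $\Lambda_j(\nu,N)=\sum_kN\nu_k/(1+N\nu_k)$, where the sum is over $2^j$ bins. For some $J_0$, the shape $\mu$ belongs to

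$$B=\{\nu:\ \Lambda_j(\nu,2^{aj})\ge2^{dj}\ \text{ for all }j\ge J_0\}.$$

Take $I$ from the Lemma. Since $\Lambda_j(\nu,cN)\ge\min(1,c)\Lambda_j(\nu,N)$, we have for large $J$

$$\Lambda(I)=\Lambda_{J-m}\big(\mu^I,2^{aJ}\mu(I)\big)\ge\min\{1,2^{(a-\delta)m}\}\,2^{d(J-m)}\ge2^{dJ-\beta m}\ge Y^{D-3\epsilon}.$$

Here we used $d\le\beta$ and $d+\delta-a\le\beta$. By Eq. (12),

$$\sum_{k\in I}\zeta_k\ge K(I)\ge\tfrac14e^{-b}\,2^{dJ-\beta m}.$$

On the other hand, Eq. (14) gives $2^{J-m}\bar\zeta\le2^{DJ-m+o(J)}$. This is negligible in comparison, because $(1-\beta)m\ge(1-\beta)\epsilon J$ and $(1-\beta)\epsilon>D-d$. Eq. (2) now gives $R\ge Y^{D-3\epsilon-o(1)}$. Since also $R\le\sum_k\zeta_k=Y^{D+o(1)}$, we obtain $R=Y^{D+o(1)}$.

Finally $\bar\zeta\to0$, so for large $J$

$$\frac KY(1-\bar\zeta)^2\le S^2\le\frac KY\max_k\zeta_k^2 .$$

Thus $S=Y^{(D-1)/2+o(1)}$, and Eq. (10) follows. ∎

The extra convergence condition in (i) holds in every model of the form (4) with $\mathrm E\ln^2W<\infty$ and $\mathrm E\big|\ln|M|\big|<\infty$. In such a model, $\ln[YM(\text{bin})]$ is distributed as $\ln|M|$ plus $J$ independent copies of $\ln W$. The Hsu–Robbins theorem [17] states that, for finite variance, the probabilities of a fixed deviation of the sample mean are summable. Hence $J^{-1}\ln(Y\mu_k)\to\mathrm E\ln W$ at Lebesgue-almost every rapidity in almost every event. By bounded convergence, $t_J(\mu,Y^{a-1})/J$ has a limit, and so does $\bar\zeta/J$.

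A relation of the form (10) is familiar for the variance of the counts in fractal point processes [18]. Here it is obtained for the rescaled range of their logarithm, in individual events of any scale-free ensemble.

**Third, we allow infinite variance**, as advocated in Refs. [3,16]. This makes no difference in Theorem 2, but it does for the ideal record.

**Theorem 3.** *In almost every non-flat event of a scale-free ensemble in which $G_J/J$ has a finite limit, the ideal record has $R=Y^{1+o(1)}$. If also $j^{-1}\log_2(1+Q_j)\to\chi$, then $H_Y\to1-\chi$.*

*In particular, let the $L_I$ be independent copies of a symmetric variable $L$ with $\mathrm{Prob}(|L|>x)\sim cx^{-\alpha}$, where $c>0$ and $1<\alpha<2$. Then almost surely*

$$H_Y\to\frac32-\frac1\alpha. \tag{15}$$

*Proof.* Let $G_J/J\to\gamma$. Fix $\epsilon\in(0,1/2)$ and a rational $\gamma'$ with $\gamma<\gamma'<\gamma+(1-\delta)\epsilon\ln2$. Apply the Lemma to $B=\{\nu:G_j(\nu)\le\gamma'j\text{ for all }j\ge J_0\}$, with $J_0$ large. Eq. (5) gives

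$$\bar\xi_I-\bar\xi\ge(1-\delta)\epsilon J\ln2+G_J(\mu)-\gamma'J\to\infty .$$

Hence $R\ge Y^{1-2\epsilon}$ for large $J$. Conversely, the positive part of $\xi_k$ is at most $Y\mu_k$, so $R\le\sum_k|\xi_k|\le Y(G_J+2)$. Thus $R=Y^{1+o(1)}$. Eq. (6), together with $S\ge2R/Y$ when $\chi=0$, gives $S=Y^{\chi+o(1)}$.

The cascade with independent $L_I$ satisfies Eq. (4) with $W=2/(1+e^{-L})$. In it, $G_{j+1}-G_j$ is the mean of $2^j$ independent copies of $\ln\cosh(L/2)$. Take $1<q<\alpha<q'$. We use the inequality $\mathrm E|\sum V_i|^q\le2\sum\mathrm E|V_i|^q$ for independent centred variables [19]. With the Borel–Cantelli lemma, it shows that these means converge almost surely, and so does $G_J/J$.

The Borel–Cantelli lemma also shows that, in every large generation $j$, we have $\max|L_I|\ge2^{j/q'}$ and $\sum|L_I|^q\le j^22^j$. Therefore

$$2^{j(1/q'-1/2)}\le Q_j\le j^{2/q}\,2^{j(1/q-1/2)}.$$

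Letting $q$ and $q'$ tend to $\alpha$ gives $\chi=1/\alpha-1/2$. ∎

The shift by $1/2-1/\alpha$ is the one known for self-similar stable processes [8]. Theorem 3 adds that scale invariance fixes the unshifted exponent at 1. Any deficit $1-H$ is then determined by the sizes of the ratios of adjacent intervals, irrespective of their order in rapidity.

**Fourth, we ask how a slope of 0.9 can appear.** In the $p$-model [13], each interval passes the shares $p\ne1/2$ and $1-p$ to its halves, and independent fair coins decide which half gets which share.

Put $\sigma=\frac12|\ln[p/(1-p)]|$. Then $(\xi_k-\bar\xi)/\sigma$ is a sum of $J$ mutually orthogonal functions of $k$ with values $\pm1$. Hence $S=\sigma\sqrt J$ and $X(l)=\sigma YT_J(l/Y)$. Here $T_J$ is a sum of tent functions, one of height $\pm2^{-j-1}$ on each interval of generation $j<J$. It is a partial sum of a signed Takagi function, and the extrema of such functions have been studied in Ref. [20]. If $\rho_J$ is the range of $T_J$, then exactly

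$$\frac RS=\rho_J\,\frac{Y}{\sqrt{\log_2Y}}. \tag{16}$$

The parameter $p$ has dropped out.

Clearly $\rho_1=1/2$. If $J$ is odd, the slopes of $T_J$ are odd integers. Adding slopes $\pm1$ then leaves the function monotone in each bin, so $\rho_{J+1}=\rho_J$. If $J$ is even, the new tents have height $2^{-J-1}$, so $\rho_J\le\rho_{J+1}\le\rho_J+2^{-J}$. Thus $1/2\le\rho_J\le5/6$ in every event.

In each half of the window, $T_2$ has one horizontal segment, which lies at its maximum or at its minimum with equal probability. The next generation therefore raises the maximum by $1/8$ with probability $1-(3/4)^2=7/16$. It lowers the minimum by $1/8$ with the same probability. So $\langle\rho_3\rangle=39/64$, and

$$\frac{39}{64}\le\langle\rho_7\rangle\le\frac{39}{64}+\frac1{16}+\frac1{64}=\frac{44}{64}.$$

At lag 4 we have $R/S=\sqrt2$. At lag 128 the mean lies between $78/\sqrt7$ and $88/\sqrt7$. The slope between these lags on a log-log plot satisfies

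$$0.876<\frac{\ln\big[\langle R/S\rangle_{128}/\langle R/S\rangle_4\big]}{\ln(128/4)}<0.912. \tag{17}$$

If one starts instead at lag 2, where $R/S=1$ for any non-constant record, the slope lies between 0.81 and 0.85.

These results have several consequences.

First, the question of Ref. [3] has a positive answer. Hurst's law with $H>1/2$ holds in the conventional cascade picture, and the reason is scale invariance. The details of the cascade do not enter.

Second, 0.9 cannot be the asymptotic exponent of a non-flat scale-free event whose bins are occupied, when the multiplicity grows as a power of the number of bins. The only possible exponent is 1. Eqs. (16) and (17) show how a logarithm can lower the slope to about 0.9 at the JACEE lags, independently of the strength of the fluctuations and of the dyadic subwindow chosen.

Third, $2-H$ does not measure the dimension of the hadron distribution. As $p$ varies, the $p$-model takes every value of $D_1$ in $(0,1)$, while Eq. (16) stays the same. The counted record does measure a dimension when most bins are empty, and the relation is then $D=2H-1$.

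Finally, the scope of the results should be noted. No data have been reanalyzed. Theorems 2 and 3 are asymptotic, so they do not contradict slopes measured at $Y\le100$. Eq. (17) neglects the counting noise and the profile, and it is not a fit to the JACEE events. A smooth profile can also produce a large exponent [10], so observing one does not prove scale invariance. Eq. (3) is itself an idealization, and Theorem 2 does not cover the borderline case $K=Y^{1-o(1)}$ with $K/Y\to0$.

In conclusion, Hurst's law in hadron production need not be regarded as a separate empirical regularity. Under the conditions stated above it follows from the absence of an intrinsic scale, with $H=1$ when a finite fraction of the bins is occupied and $H=(1+D)/2$ when the occupied bins have dimension $D<1$.

---

[1] T. H. Burnett *et al.* (JACEE Collaboration), Phys. Rev. Lett. **50**, 2062 (1983).

[2] A. Bialas and R. Peschanski, Nucl. Phys. B **273**, 703 (1986).

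[3] Q. Liu and T. Meng, "Direct evidence for the validity of Hurst's empirical law in hadron production processes", arXiv:hep-ph/0404016.

[4] H. E. Hurst, Trans. Am. Soc. Civ. Eng. **116**, 770 (1951).

[5] See the emulsion analyses arXiv:1105.3029, arXiv:1211.2056 and arXiv:1310.7846.

[6] J. W. Kantelhardt *et al.*, Physica A **316**, 87 (2002). For applications to nuclear collisions, see arXiv:1603.04663 and arXiv:1806.04904.

[7] W. Feller, Ann. Math. Stat. **22**, 427 (1951).

[8] B. B. Mandelbrot, Z. Wahrscheinlichkeitstheorie verw. Geb. **31**, 271 (1975); F. Avram and M. S. Taqqu, Stat. Inference Stoch. Process. **3**, 69 (2000).

[9] A. W. Lo, Econometrica **59**, 1279 (1991); S. Ben Hariz, arXiv:2611.26793.

[10] R. N. Bhattacharya, V. K. Gupta and E. Waymire, J. Appl. Probab. **20**, 649 (1983).

[11] M. Greiner, H. C. Eggers and P. Lipa, Phys. Rev. Lett. **80**, 5333 (1998); A. Arneodo, E. Bacry, S. Manneville and J. F. Muzy, Phys. Rev. Lett. **80**, 708 (1998).

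[12] H. Furstenberg, Ergodic Theory Dynam. Systems **28**, 405 (2008); M. Hochman, arXiv:1008.3731.

[13] C. Meneveau and K. R. Sreenivasan, Phys. Rev. Lett. **59**, 1424 (1987).

[14] P. Brax and R. Peschanski, Phys. Lett. B **253**, 225 (1991).

[15] E. Bacry and J. F. Muzy, Commun. Math. Phys. **236**, 449 (2003).

[16] Q. Liu and T. Meng, Phys. Rev. D **69**, 054026 (2004).

[17] P. L. Hsu and H. Robbins, Proc. Natl. Acad. Sci. USA **33**, 25 (1947).

[18] S. B. Lowen and M. C. Teich, *Fractal-Based Point Processes* (Wiley, 2005).

[19] B. von Bahr and C.-G. Esseen, Ann. Math. Stat. **36**, 299 (1965).

[20] P. C. Allaart and K. Kawamura, Real Anal. Exchange **37**, 1 (2011); Yu. Mishura and A. Schied, J. Math. Anal. Appl. **473**, 258 (2019).
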